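\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Two equations for connected unions of space curves]
{Two equations for connected unions of space curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
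It is an old question whether every connected curve in $\PP^3$ is the zero set of two homogeneous polynomials. We work in characteristic zero. We prove that the answer is yes for every connected curve whose irreducible components are complete intersections, with no restriction on their degrees, singularities or mutual position. More generally, each component need only be cut out set-theoretically on a surface which is smooth at its general point. This extends Mohan Kumar's theorem on unions of lines. We also show that a curve built from a line by successively attaching arbitrary smooth curves is cut out by two forms, provided each new curve has a nodal projection from some point of the preceding ones. The question for irreducible curves remains open.
\end{abstract}

\maketitle

\section{Introduction}

A curve in $\PP^3$ is a \emph{set-theoretic complete intersection} (s.t.c.i.) if it is the zero set of two homogeneous polynomials. Kneser \cite{Kne} showed that three polynomials always suffice, and Hartshorne \cite{Har62} showed that two can suffice only for a connected curve. Whether every connected curve is an s.t.c.i.\ is a classical open problem; see \cite{Lyu,HP}. In characteristic zero, the known positive results concern special curves, such as the determinantal curves of Valla \cite{Val}. Much other work gives restrictions on the two surfaces \cite{Jaf,Ell,Dja}.

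Throughout, $k$ is algebraically closed of characteristic zero, and a curve is a closed subset of $\PP^3_k$ of pure dimension one. We write $V(f,g)$ for the zero set of forms $f,g$. An irreducible curve $C$ is a \emph{quasi-primitive} s.t.c.i.\ if $C=V(f,g)$, where the surface $f=0$ is smooth at a general point of $C$. Examples are complete intersections, twisted cubics, and all irreducible curves cut out set-theoretically on a normal surface.

For reducible curves, the closest earlier result that we know is due to Mohan Kumar; it is reported in Lyubeznik's survey \cite{Lyu}.

\begin{theorem}[Mohan Kumar]\label{thm:MK}
Every connected union of lines in $\PP^3$ is an s.t.c.i.
\end{theorem}

The inductive step for arbitrary components is the following case of the general problem.

\begin{problem}\label{prob}
Let $Z$ be an s.t.c.i.\ and let $C$ be an irreducible curve meeting $Z$. Is $Z\cup C$ an s.t.c.i.? In particular, is this so when $C$ is a complete intersection?
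\end{problem}

Our first theorem answers the second question.

\begin{theorem}\label{thm:A}
The following statements hold.
\begin{enumerate}
\item[(a)] If $Z$ is an s.t.c.i.\ and $C$ is a quasi-primitive s.t.c.i.\ meeting $Z$, then $Z\cup C$ is an s.t.c.i.
\item[(b)] A connected curve whose irreducible components are quasi-primitive s.t.c.i.'s is an s.t.c.i. This applies whenever the components are complete intersections, and in particular to every connected union of plane curves.
\end{enumerate}
\end{theorem}

\begin{remark}
Suppose that $Z=V(\omega,\theta)$ and that $\theta$ vanishes on the s.t.c.i.\ $C$. Then an explicit formula gives two equations for $Z\cup C$ (Lemma \ref{lem:add}). When $C$ is a line, the Euclidean algorithm produces such $\omega,\theta$. This gives Theorem \ref{thm:MK}, and we claim no novelty for that argument. In general such $\omega,\theta$ do not exist, because $\omega$ would trivialize a power of $\OO(1)$ on $C\setminus Z$. This already fails for a smooth plane cubic meeting $Z$ in one general point.
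\end{remark}

In our second theorem, $C$ is not assumed to be an s.t.c.i. We say that a smooth irreducible curve $C$ has a \emph{nodal projection from} $p\notin C$ if projection from $p$ maps it birationally onto a plane curve with at most nodes. This holds for all $p$ outside some surface \cite[IV, Theorem 3.10 and its proof]{Har77}.

\begin{theorem}\label{thm:B}
The following statements hold.
\begin{enumerate}
\item[(a)] Let $Z$ be an s.t.c.i.\ which contains a line or is cut out by two forms of coprime degrees. Let $C$ be a smooth irreducible curve which meets $Z$ and has a nodal projection from some point of $Z$. Then $Z\cup C$ is an s.t.c.i.
\item[(b)] Let $C_0$ be a line and let $C_1,\dots,C_n$ be smooth irreducible curves. Suppose that each $C_i$, $i\geq1$, meets $C_0\cup\dots\cup C_{i-1}$ and has a nodal projection from some point of this union. Then $C_0\cup\dots\cup C_n$ is an s.t.c.i.
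\end{enumerate}
\end{theorem}

\begin{remark}
These theorems do not settle the problem for all connected curves. Our construction starts from a subcurve which is already an s.t.c.i., so it says nothing about irreducible curves. The first question of Problem \ref{prob} also remains open outside the cases above.
\end{remark}

The proof constructs a sequence of pairs of equations for the union of $Z$, $C$ and some auxiliary lines. The degrees and the orders of vanishing along $Z$ tend to infinity, while the number of lines and the scheme structure along them stay bounded. The lines can then be removed with equations of bounded degree, using Valla's identity.

Section \ref{sec:ops} contains the elementary operations on equations. Section \ref{sec:deep} constructs the sequence. In Section \ref{sec:remove} we remove the lines and deduce both theorems.

\section{Operations on pairs of equations}\label{sec:ops}

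The results of this section hold over any algebraically closed field. Pairs are regarded as columns. For pairs with entries in a ring, $\rho\sim\rho'$ means that they differ by a matrix in $\mathrm{GL}_2$.

\subsection{Two identities}

\begin{lemma}\label{lem:add}
Let $\rho=(\rho_1,\rho_2)$ be a pair of forms and $\theta=\alpha\rho_1+\beta\rho_2$ a homogeneous relation. Let $\omega$ be a form of degree $2\deg\theta-\deg\rho_1-\deg\rho_2$, and put
\[
\rho'=\omega\rho+\theta\cdot(-\beta,\alpha).
\]
\begin{enumerate}
\item $V(\rho')=V(\rho)\cup V(\omega,\theta)$.
\item $\rho'=P\rho$ for a matrix $P$ of determinant $\omega^2$.
\item Read these formulas in a ring where $(\alpha,\beta)$ is the first row of some $\gamma\in\mathrm{SL}_2$, and write $\gamma\rho=(\theta,\nu)$. Then $\rho'\sim(\theta+\omega\nu,\ \omega^2\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\rho_1\rho_2'-\rho_2\rho_1'=\theta^2$, and $\rho'=\omega\rho$ wherever $\theta=0$. This gives (1). For (2), take $P=\omega+\mat{-\alpha\beta}{-\beta^2}{\alpha^2}{\alpha\beta}$. For (3), note that $\gamma\rho'=(\omega\theta,\theta+\omega\nu)$.
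\end{proof}

The next lemma is a form of Valla's argument for a $2\times3$ matrix with a symmetric block \cite{Val}.

\begin{lemma}\label{lem:valla}
Suppose that $F=A\rho$, where $A$ is a homogeneous $2\times2$ matrix of trace zero. Then
\[
V(F)\setminus V(\rho)\subseteq V(\det A,\ F_1\rho_2-F_2\rho_1)\subseteq V(F).
\]
\end{lemma}

\begin{proof}
The first inclusion is clear. At a point of the middle set, $A$ is nilpotent and $\rho$ is either zero or an eigenvector of $A$. Hence $A\rho=0$ there.
\end{proof}

\subsection{Interpolation outside $Z$}

Fix an s.t.c.i.\ $Z$ with ideal sheaf $\cI$. For a subscheme $T\subset\PP^3$ put $T^\circ=T\setminus Z$.

\begin{lemma}\label{lem:interp}
Let $\Phi\colon\cE\to\cF$ be a morphism of coherent sheaves on $\PP^3$, and let $N\geq0$. There is $N'$ with the following property. For $d\geq N'$, every section of $\cI^{N'}\cF(d)$ which lies in the image sheaf of $\Phi$ outside $Z$ is the image of a section of $\cI^N\cE(d)$.
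\end{lemma}

\begin{proof}
By Artin--Rees, for large $N'$ the sheaf $\cI^{N'}\operatorname{coker}\Phi$ has no nonzero subsheaf supported on $Z$, and $\operatorname{im}\Phi\cap\cI^{N'}\cF\subseteq\Phi(\cI^N\cE)$. Now apply Serre vanishing to the kernel of $\Phi$ on $\cI^N\cE$.
\end{proof}

Let $T\not\subset Z$ be an irreducible one-dimensional closed subscheme without embedded points which meets $Z$. Choose an effective Cartier divisor $E$ on $T$ with support $T\cap Z$. A section of $\OO(d)$ on $T^\circ$ has \emph{order at least $m$} if it extends to a section of $\OO_T(d)(-mE)$. There is a constant $N_T$ such that:
\begin{enumerate}
\item[(O1)] a section of order at least $N_TN$ lies in $\cI^N\OO_T(d)$;
\item[(O2)] if $f\in H^0(\OO_T(d))$ vanishes at the points of $T\cap Z$, then $f^a$ has order at least $\lfloor a/N_T\rfloor$;
\item[(O3)] division by a nonzerodivisor $g\in H^0(\OO_T(d))$, when possible on $T^\circ$, lowers the order by at most $N_Td$.
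\end{enumerate}
The last assertion holds because the zero scheme of $g$ has length $d\deg T$.

We shall apply Lemma \ref{lem:interp} to maps $\OO\to\bigoplus\OO_{T_i}$, where at most two $T_i$ pass through any point outside $Z$. It shows that sections on the $T_i^\circ$ of the same large degree and of large order, which agree on the intersections, come from a form in $\cI^N$.

\subsection{The Euclidean algorithm on a line}

Fix $p\in Z$. A \emph{ray} is a line through $p$ not contained in $Z$. Distinct rays are disjoint outside $Z$. We use the same letter for a finite set of rays and for their union.

Let $\ell$ be a ray, meeting $Z$ in $r$ points, so that $1\leq r\leq\deg Z$. Let $\zeta$ be a product of $r$ linear forms cutting out these points on $\ell$. On the infinitesimal neighbourhoods $\ell_N$ of $\ell$ we measure orders with $E=\operatorname{div}\zeta$. Put
\[
B_\ell=\varprojlim\OO(\ell_N^\circ)\simeq\OO(\ell^\circ)[[\xi,\eta]],\qquad I=(\xi,\eta).
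\]
The ring $\OO(\ell^\circ)$ is Euclidean. A general linear form vanishing at $p$ trivializes $\OO(1)$ on $\ell_N^\circ$.

If $Z=V(t_0,t_1)$, then a homogeneous recursion
\begin{equation}\label{eq:euclid}
t_{i+1}=t_{i-1}^{a_i}+h_it_i,\qquad d_{i+1}=a_id_{i-1}\quad(d_i=\deg t_i),
\end{equation}
gives $Z=V(t_i,t_{i+1})$ for all $i$. We first run it on a ray.

\begin{lemma}\label{lem:euclid}
Suppose that $a_i\geq3d_i\deg Z$ for all $i$. There are sections $h_i$ on $\ell^\circ$, of order at least $a_i/\deg Z-3d_i$, such that the sections $t_i$ defined by \eqref{eq:euclid} have no zeros on $\ell^\circ$ for $i>d_1$. Moreover, $t_{i+1}=\zeta^{d_{i+1}/r}$ if $i>d_1$ and $r\mid d_{i+1}$.
\end{lemma}

\begin{proof}
Consecutive terms have no common zero on $\ell^\circ$. If $t_1$ vanishes on $\ell$, take $h_1=0$; then $t_2$ has no zeros.

Now suppose that $t_i\neq0$ has $n\leq d_1$ zeros on $\ell^\circ$, counted with multiplicity. Let $\tau$ be a coordinate on the affine line $\ell\setminus p$. Let $\chi$ be the section of degree $d_{i+1}$ obtained by multiplying $\zeta^{\lfloor d_{i+1}/r\rfloor}$ by a power of a linear form cutting out $p$. Put $t_{i+1}=\chi P(\tau)$. If $n=0$, take $P=1$. Otherwise take the polynomial $P$ of degree less than $n$ for which $t_{i+1}\equiv t_{i-1}^{a_i}\pmod{t_i}$. Then $P\neq0$, so the number of zeros decreases until there are none. The bound on the order of $h_i=(t_{i+1}-t_{i-1}^{a_i})/t_i$ follows from these formulas.
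\end{proof}

\subsection{Changing generators along rays}

\begin{lemma}\label{lem:frame}
Suppose that $Z$ is cut out by two forms whose degrees have greatest common divisor $e_0$. Let $\cL$ be a finite set of rays and $\rho$ a pair of forms with
\[
V(\rho)\subseteq Z\cup\cL,\qquad e_0\mid\deg\rho_1+\deg\rho_2 .
\]
Fix $N$. For $\ell\in\cL$, let $\gamma_\ell$ be an automorphism of determinant one of $\OO(\deg\rho_1)\oplus\OO(\deg\rho_2)$ on $\ell_N^\circ$. Then for every $N'\geq1$ there are a form $\varpi$, of degree divisible by $e_0$, and a homogeneous matrix $P$ such that:
\begin{enumerate}
\item on each $\ell_N^\circ$, the form $\varpi$ has no zeros and $P=\varpi\gamma_\ell$;
\item $\varpi$ and the entries of $P\rho$ lie in $\cI^{N'}$, and $V(P\rho)=V(\rho)\cup Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:euclid} with rapidly increasing prime exponents, and lift the $h_i$ by Lemma \ref{lem:interp}. We obtain $Z=V(s,t)$, where $\gcd(\deg s,\deg t)=e_0$ and $s$ has no zeros on any $\ell^\circ$.

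The group $\mathrm{SL}_2(\OO(\ell_N^\circ))$ is generated by elementary matrices, since the ring is a nilpotent extension of a Euclidean domain. The pair $P\rho$ again satisfies the hypotheses. By iteration and symmetry we may therefore assume that $\gamma_\ell=\mat10{\lambda_\ell}1$ for all $\ell$.

Since $V(s,\rho_1,\rho_2)\subseteq Z$, we have $t^{a_0}\equiv\alpha_0\rho_1+\beta_0\rho_2\pmod s$ for some $a_0$. For large $a$ there are forms
\[
\alpha\equiv t^{a-a_0}\alpha_0,\qquad\beta\equiv t^{a-a_0}\beta_0\pmod s
\]
such that $\alpha$ is a unit and $\beta=0$ on each $\ell_N^\circ$. Indeed, prescribe for $\alpha$ a unit of large order. The required multipliers of $s$ then have large order, so they lift. Thus $\theta=\alpha\rho_1+\beta\rho_2\equiv t^a\pmod s$.

Next choose very large $a',b$ with
\[
b\deg s=(2a+a')\deg t-\deg\rho_1-\deg\rho_2 .
\]
In the same way we find $\kappa\in\cI^{N'}$ with $\kappa\equiv t^{a'}\pmod s$ and $\kappa=\lambda_\ell s^b/\alpha^2$ on each $\ell_N^\circ$. Put
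\[
\varpi=s^b,\qquad P=s^b+\kappa\mat{-\alpha\beta}{-\beta^2}{\alpha^2}{\alpha\beta}.
\]
Then $\det P=s^{2b}$. On $V(s)\setminus Z$ we have $P\rho=\kappa\theta\cdot(-\beta,\alpha)$, which has no zeros there. Both assertions follow.
\end{proof}

\section{Equations of large degree with bounded residual}\label{sec:deep}

\subsection{The setting}

Let $C\not\subset Z$ be an irreducible curve meeting $Z$. Choose coordinates with $p=(0:0:0:1)$, and let $\pi$ be the projection from $p$. A \emph{plane form} is a form in $X_0,X_1,X_2$. We assume that $p\notin C$ and that there are forms $f,g$ with the following properties.
\begin{enumerate}
\item[(H1)] $V(f,g)=C\cup R$, where $R$ is a finite, possibly empty, union of lines through $p$, each meeting $C$.
\item[(H2)] $\pi$ is birational on $C$. At a general point of $C$, the surface $f=0$ is smooth and its tangent plane does not contain $p$.
\item[(H3)] Along each line of $R$, the surface $f=0$ is smooth away from $p$ and meets $g=0$ with multiplicity two.
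\end{enumerate}
Let $\cR$ be the set of rays in $R$. Write $Z=V(t_0,t_1)$, where $t_0,t_1$ have the same degree $e$ and $(\deg Z)!$ divides $e$. Let $z$ be a general linear plane form and $j$ a large multiple of $2e$. Put
\[
x=g^{2j}+z^{2j\deg g-\deg f}f,\qquad y=f^j .
\]
Then $V(x,y)=C\cup R$, and $2e$ divides $\deg x$ and $\deg y$. Along each line of $R$, the surface $x=0$ is smooth away from $p$ and meets $y=0$ with multiplicity $(2j)^2$.

Let $Y$ be the primary component along $C$ of the scheme $x=y=0$, and fix a divisor $E$ on $Y$ as above. The scheme-theoretic image $\Gamma=\pi(Y)$ is a plane curve, say $G=0$. By (H2), the finite morphism $Y\to\Gamma$ is generically an isomorphism.

\subsection{Forms of infinite degree}

We handle sequences of forms by means of a nonprincipal ultrafilter on $\mathbb N$. Let $K$ be the ultrapower of $k$; it is algebraically closed. An \emph{internal form} is a sequence of forms over $k$, taken modulo the ultrafilter. Its degree is a nonstandard integer. The internal forms of finite degree are the forms over $K$. If two internal forms cut out $Z\cup C$, then so do almost all their terms. It therefore suffices to find internal equations.

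A coherent sheaf on $\PP^3_K$ is presented by a matrix of forms of finite degree. It thus comes from a sequence of sheaves over $k$, and has internal sections in every nonstandard degree. By the degree bounds for syzygies and ideal membership \cite{vdDS}, kernels, images, inclusions and free resolutions carry over to almost all terms. Hence, for data defined over $K$, Lemma \ref{lem:interp} and (O1)--(O3) hold for internal sections, with finite constants. Lemmas \ref{lem:add}, \ref{lem:valla} and \ref{lem:euclid} apply termwise. We also use \emph{saturation}: a decreasing sequence of nonempty internal sets has a common element.

Rays and the rings $B_\ell$ are now taken over $K$. All infinite degrees below are multiples of $e$. For a section $\phi$ of degree $d$ divisible by $e$, its \emph{expansion} along $\ell$ is $\hat\phi=\phi/\zeta^{d/r}$. This is compatible with sums and products. An internal form $\phi$ is called
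\begin{itemize}
\item \emph{deep} if it has infinite degree and lies in $\cI^N$ for every finite $N$;
\item \emph{tame along $\ell$} if, for every finite $N$, the function $\hat\phi$ on $\ell_N^\circ$ has poles of finite order. We then regard $\hat\phi$ as an element of $B_\ell$.
\end{itemize}
Conversely, an element of $B_\ell$ defines, in any positive infinite degree, sections of infinite order on all the $\ell_N^\circ$. If $\hat\phi\in1+I$, then $\phi^b$ is tame even for infinite $b$, by the binomial theorem.

\begin{lemma}\label{lem:deep}
Let $\cL$ be a finite set of rays.
\begin{enumerate}
\item Suppose given internal sections on $Y^\circ$ and on all $\ell_N^\circ$, for $\ell\in\cL$ and finite $N$. Assume that they have the same infinite degree, have infinite order, and agree on overlaps. Then they come from one deep form. The same holds for sections given only on $Y^\circ$ and the $\ell^\circ$.
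\item Let $\Phi$ be a homogeneous matrix over $K$, with degrees divisible by $e$. Let $F$ be a homogeneous vector of deep forms, tame along $\cL$, which lies in the image sheaf of $\Phi$ outside $Z\cup\cL$. Suppose that $\hat F=\hat\Phi H_\ell$ over each $B_\ell$. Then $F=\Phi H$ for a vector $H$ of deep forms with expansions $H_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
By saturation it suffices to find, for each finite $N$, a solution in $\cI^N$ with the required restrictions to the $\ell_N$. For (1) this is Lemma \ref{lem:interp}. For (2), apply that lemma to $H\mapsto(\Phi H,(H|_{\ell_N})_\ell)$. On $\PP^3\setminus Z$, the class of the given data in the cokernel is supported on $\cL$ and vanishes modulo every finite power of the ideal of $\cL$. So it vanishes there by Artin--Rees.
\end{proof}

The jets of an internal section on $Y$ at the points of $Y^\circ\cap\ell$ are defined over $K$. They can therefore be extended to an element of $B_\ell$, with any compatible reduction modulo $I$. We refer to this as \emph{extending} the section along $\ell$.

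\subsection{The main construction}

\begin{proposition}\label{prop:main}
There are coprime plane forms $u,v$ over $K$, of degrees divisible by $e$, and a pair $F$ of deep forms, with
\[
\deg v-\deg u=\tfrac12(\deg x+\deg y),\qquad\deg F_1-\deg F_2=\deg x-\deg y,
\]
having the following properties. Let $\cW$ be the set of rays in $V(u,v)$.
\begin{enumerate}
\item $\cW$ and $\cR$ have no ray in common, $V(F)=Z\cup C\cup\cR\cup\cW$, and $F$ is tame along $\cR\cup\cW$.
\item Along each $\ell\in\cR$ we have $\hat F\sim(\hat x,\hat y)$.
\item Along each $\ell\in\cW$ we have $\hat F\sim(f_\ell,\,g_\ell^4\nu_\ell)$, where $(g_\ell,f_\ell)\sim(\hat u,\hat v)$ and $\nu_\ell\notin I$.
\end{enumerate}
\end{proposition}

\begin{proof}
We shall find equations $\omega,\theta$ for $Z$ such that Lemma \ref{lem:add}, applied to $(u,v)$, gives a pair whose second entry lies in $(x,y)$. A second application of that lemma then gives $F$.

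\smallskip
\emph{Step 1: constants and degrees.}
Fix a finite subscheme $\Sigma\subset Y$ containing $E$, the conductor subscheme of $Y\to\Gamma$, and $Y\cap\ell$ for all $\ell\in\cR$. Let $z_1$ be a linear plane form with no zeros on $\Sigma$. Put $J=e+2$.

On $Y$, a line bundle of large degree has a section with any prescribed restriction to a finite subscheme. The degree needed depends only on the length of the subscheme. In Steps 2 and 3 we choose in this way sections $c,t_2,\dots,t_J$ of bundles of the form $\OO_Y(n)(-mE)$. Since $E\neq0$, for every $n$ we can choose an even $m$ which puts the degree in a given interval of length $2\deg E$. This is where we use that $C$ meets $Z$.

The length of each prescribed subscheme will be bounded in terms of $\Sigma$ and the degrees of the preceding bundles. So we can fix these intervals now, one after another. They consist of finite positive integers and do not depend on the values of $n$. In particular, the zero schemes of $c$ and $t_J$ on $Y^\circ$ have lengths bounded in advance.

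Next fix finite multiples $e_u,e_v$ of $e$, with $e_v-e_u=(\deg x+\deg y)/2$, large compared with these bounds and with $\deg\Gamma$.

Finally, let $d_0=d_1=e$ and define $d_i$ by \eqref{eq:euclid}. Here $a_1,\dots,a_{J-1}$ are distinct nonstandard primes with $a_i/d_i$ infinite. Then $\gcd(2d_{J-1},d_J)=e$, so there are $a,b$ with
\[
2ad_{J-1}-bd_J=e_u+e_v,\qquad a/d_J\text{ infinite}.
\]
Put $d=ad_{J-1}$.

\smallskip
\emph{Step 2: the points where $\cW$ will meet $C$.}
Choose $M=\OO_Y(d)(-mE)$ so that the degree of $M^2(-e_v)$ lies in the first interval. Let $\theta_0$ be a generator of $M|_\Sigma$ which equals $\zeta^{d/r}$ on $Y^\circ\cap\ell$ for each $\ell\in\cR$. Choose
\[
c\in H^0(M^2(-e_v)),\qquad c|_\Sigma=\theta_0^2/z_1^{e_v},
\]
and let $Q$ be its zero scheme. It is nonempty and disjoint from $\Sigma$. So the line joining $p$ to a point of $Q$ is a ray, and it meets $Y$ in one reduced point. Let $\cL_0$ consist of these rays and $\cR$, and let $S$ be the finite scheme $Y^\circ\cap\cL_0$.

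\smallskip
\emph{Step 3: the recursion on $Y$ and $\cL_0$.}
Apply Lemma \ref{lem:euclid} on each ray of $\cL_0$. On $Y$, choose inductively $t_{i+1}\in H^0(\OO_Y(d_{i+1})(-m_iE))$, as in Step 1, so that
\[
h_i=(t_{i+1}-t_{i-1}^{a_i})/t_i
\]
is regular on $Y^\circ$ and agrees on $S$ with the $h_i$ already chosen on the rays. This prescribes $t_{i+1}$ on the subscheme of $Y^\circ$ with ideal $t_i\cI_S$. We also require $t_{i+1}$ to be nonzero at the remaining points of $\Sigma^\circ$ and at one further point. By (O2) and (O3), all the $h_i$ have infinite order.

Put $t=t_{J-1}$ and $s=t_J$. Consecutive terms have no common zero on $Y^\circ$, and $s$ has no zeros on $S$. Hence $s$ has no zeros on $\Sigma^\circ\cup Q$.

\smallskip
\emph{Step 4: the forms $u,v$.}
We have $\deg M=(\deg Q+e_v\deg Y)/2$, which is large. So there is $\theta_Y\in H^0(M)$ such that
\begin{itemize}
\item $\theta_Y=\theta_0$ on $\Sigma$;
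\item $\theta_Y\equiv t^a\pmod s$ on $Y^\circ$;
\item $\theta_Y$ generates the ideal of $Q$ near $Q$.
\end{itemize}
These are conditions on three disjoint subschemes of bounded length. The section $\theta_Y^2/c$ of $\OO_Y(e_v)$ is regular and equals $z_1^{e_v}$ on the conductor. It therefore descends to $\Gamma$, and is the restriction of a plane form $v$.

Let $D$ be the zero divisor of the section $c\theta_Y$ of $M^3(-e_v)$. It avoids $\Sigma$ and the zeros of $s$, so we may view it on $\Gamma$. The bundle $\OO_\Gamma(e_u)(-D)$ has degree $(e_u-e_v/2)\deg Y-\frac32\deg Q$, which is large. Hence there is a plane form $u$ of degree $e_u$ with
\begin{equation}\label{eq:uv}
u\equiv-c/s^b\pmod{c\theta_Y}\quad\text{near }D,\qquad\text{while}\quad v|_Y=\theta_Y^2/c .
\end{equation}
Thus $u$ generates the ideal of $Q$ near $Q$, and $u,v$ have no other common zero on $Y$. After adding a general multiple of $G$ to $v$, we may assume that $u,v$ are coprime and that
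\begin{equation}\label{eq:uG}
(u,v)=(u,G)\quad\text{at the points of }\pi(Q).
\end{equation}
The form $v$ is a unit along $\cR$. The rays of $\cW$ either pass through $Q$ or miss $C$. Put $\cL=\cR\cup\cW$.

\smallskip
\emph{Step 5: equations for $Z$.}
Apply Lemma \ref{lem:euclid} to the rays of $\cW$ which miss $C$. By Lemma \ref{lem:deep}(1), the sections $h_1,\dots,h_{J-2}$ lift to deep forms. Then \eqref{eq:euclid} defines forms $t_2,\dots,t_{J-1}=t$ with the chosen restrictions, and $t$ has no zeros on any $\ell^\circ$, $\ell\in\cL$.

Extend $s|_Y$ along each ray to an element of $1+I$. By (O2) and (O3), the resulting sections $(s-t_{J-2}^{a_{J-1}})/t$ have infinite order on $Y$ and on every $\ell_N$. Lifting them makes $s$ a deep form, tame along $\cL$, with $\hat s\in1+I$ and $V(s,t)=Z$.

Now prescribe expansions $\hat\theta,\hat\alpha,\hat\beta$ as follows.
\begin{itemize}
\item Along $\cR$, let $\hat\theta\in1+I$ extend $\theta_Y$, and put $(\hat\alpha,\hat\beta)=(0,\hat\theta/\hat v)$.
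\item Along $\cW$, let $\hat\alpha$ extend $\theta_Y/u$, and put $\hat\beta=0$ and $\hat\theta=\hat\alpha\hat u$.
\end{itemize}
The sections $(\theta-t^a)/s$ are regular outside $Z$. They have infinite order, because $a/d_J$ is infinite. Lifting them gives a deep form $\theta\equiv t^a\pmod s$ with restriction $\theta_Y$ and expansions $\hat\theta$. Lemma \ref{lem:deep}(2) then gives deep forms $\alpha,\beta$, with the prescribed expansions, such that $\theta=\alpha u+\beta v$.

On $Y^\circ$ consider
\[
h=-\frac\alpha v-\frac{s^b}\theta=\frac\beta u-\frac{c/u+s^b}{\theta}.
\]
The two expressions agree because $\theta=\alpha u+\beta v$ and $v=\theta^2/c$. The first is regular away from $D$. The second is regular near $D$: use \eqref{eq:uv}, and note that $\beta$ vanishes to every finite order at $Q$.

The section $h$ has infinite order. This is clear for $\alpha/v$. For the other term put $\epsilon=\deg Y/\deg E$. Then $s$ has order at least $\epsilon d_J-O(1)$, and $\theta$ generates $M$ along $E$, where $m=\epsilon d+O(1)$. So $s^b/\theta$ has order at least $\epsilon d-O(b)$. This is infinite, since $b\leq2d/d_J$.

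Extend $h$ along $\cR$ by $-\hat s^b/\hat\theta$, which is allowed as $\hat\alpha=0$ there. Extend it arbitrarily along $\cW$, and lift it to a deep form. Put $\omega=s^b+\theta h$. Then $\omega$ is tame, $\deg\omega=2d-e_u-e_v$, and $V(\omega,\theta)=Z$.

\smallskip
\emph{Step 6: the pair $F$.}
Put
\[
w=\omega u-\theta\beta,\qquad w'=\omega v+\theta\alpha .
\]
By Lemma \ref{lem:add}, $V(w,w')=Z\cup\cW$. By the choice of $h$, the form $w'$ vanishes on $Y$. Along $\cR$ we have $\hat w'=0$, and $\hat w$ is a unit. Along $\cW$ the element $\hat\omega$ is a unit, so $(\hat w,\hat w')\sim(\hat u,\hat v)$.

We claim that along each $\ell\in\cW$ we can write $\hat w'=\alpha_\ell\hat x+\beta_\ell\hat y$ with $(\alpha_\ell,\beta_\ell)$ unimodular. If $\ell$ misses $C$, then $(\hat x,\hat y)$ is unimodular, so an element of $\mathrm{SL}_2(B_\ell)$ takes it to $(\hat w',1)$.

Otherwise let $q=\ell\cap Y$. In the completed local ring at $q$ we have $(x,y)=(G,\tau)$, where $\tau$ restricts to a parameter on $\ell$, and $G,\tau,u$ is a regular sequence. By \eqref{eq:uG},
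\[
\hat w'\in(u,G)\cap(G,\tau)=(G,u\tau).
\]
Since $\hat w'$ is a minimal generator of $(u,G)$, its coefficient on $G$ is a unit. Hence it is also a minimal generator of $(x,y)$ at $q$. As $B_\ell/(\hat x,\hat y)=\widehat\OO_{Y,q}$, a relation $\hat w'=\alpha_\ell\hat x+\beta_\ell\hat y$ exists, and $(\alpha_\ell,\beta_\ell)$ is nonzero at $q$. On $\ell^\circ$ write $(\hat x,\hat y)=\tau_0(x_1,y_1)$, where $(x_1,y_1)$ is unimodular and $\tau_0$ generates the ideal of $q$. Since $\hat w'\in I$, we have $(\alpha_\ell,\beta_\ell)=\lambda(y_1,-x_1)$ on $\ell^\circ$, with $\lambda(q)\neq0$. Subtracting a multiple of $(\hat y,-\hat x)$ makes $\lambda$ a nonzero constant. This proves the claim.

By Lemma \ref{lem:deep}(2), we have $w'=\alpha'x+\beta'y$ for deep forms $\alpha',\beta'$ with expansions $\alpha_\ell,\beta_\ell$ along $\cW$ and zero along $\cR$. Put
\[
F=w^2\cdot(x,y)+w'\cdot(-\beta',\alpha').
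\]
The degree condition of Lemma \ref{lem:add} is $2(e_v-e_u)=\deg x+\deg y$, which holds. Assertions (1) and (2) follow. Along $\cW$, Lemma \ref{lem:add}(3) gives (3), with $g_\ell=\hat w$ and $f_\ell=\hat w'+\hat w^2\nu_\ell$. Here $(\hat w',\nu_\ell)\sim(\hat x,\hat y)$, so $\nu_\ell\notin I$.
\end{proof}

\section{Removal of the auxiliary lines}\label{sec:remove}

\subsection{The removal step}

A tame pair $F$ is \emph{primitive of length $n\geq1$} along $\ell$ if $\hat F\sim(f_\ell,g_\ell^n\nu)$, where $f_\ell,g_\ell$ generate $I$ and $\nu\notin I$. Equivalently, $\hat F$ has colength $n$ at the generic point of $\ell$ and is equivalent to a pair whose first entry is nowhere zero in $I/I^2$. The pair of Proposition \ref{prop:main} is primitive of length $(2j)^2$ along each ray of $\cR$.

\begin{lemma}\label{lem:remove}
Let $\cL'$ and $\cL''$ be disjoint finite sets of rays. Let $F$ be a pair of deep forms, tame along both sets and primitive along $\cL''$, with $V(F)=Z\cup C\cup\cL'\cup\cL''$. Suppose that there is a pair $\rho$ over $K$ such that:
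\begin{enumerate}
\item its degrees are divisible by $e$, and $\deg\rho_1-\deg\rho_2=\deg F_1-\deg F_2$;
\item $V(\rho)=Z\cup\cL'$;
\item along each $\ell\in\cL'$ we have $\hat\rho\sim(f_\ell,h_\ell)$ and $\hat F\sim(f_\ell,h_\ell\nu)$, for some $f_\ell,h_\ell$ and some $\nu\notin I$.
\end{enumerate}
Then there is a pair $F'$ of deep forms of equal degree with $V(F')=Z\cup C\cup\cL''$. It is tame and primitive along $\cL''$, and its lengths are four times those of $F$.
\end{lemma}

\begin{proof}
We first modify $\rho$ by Lemma \ref{lem:frame}, with $e_0=e$ and $N$ large. The matrices $\gamma_\ell$ are chosen as follows.

For $\ell\in\cL'$, write $\hat F=\gamma_1\mat100\nu\gamma_2\hat\rho$ with $\gamma_1,\gamma_2\in\mathrm{GL}_2(B_\ell)$, and take
\[
\gamma_\ell^{-1}=\gamma_2^{-1}\mat0{-\det\gamma_1\gamma_2}10\gamma_1^{-1}.
\]
For the new $\rho$ we get $\hat F=A_\ell\hat\rho$, with $\det A_\ell\notin I$ and $\operatorname{tr}A_\ell\in I^N\subseteq(\hat\rho_1,\hat\rho_2)$. Adding multiples of $(\hat\rho_2,-\hat\rho_1)$ to the rows of $A_\ell$ makes the trace zero.

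For $\ell\in\cL''$, write $\hat F=\gamma_1(f_\ell,g_\ell^n\nu)$. Since $\hat\rho$ is unimodular, we can choose $\gamma_\ell$ taking it to $\gamma_1(0,1)$. For the new $\rho$, put $\psi=F_1\rho_2-F_2\rho_1$. Then $\hat\psi$ is a unit multiple of $f_\ell$ modulo $I^2$. In a basis of determinant one in which $\hat\rho=(0,1)$, we have $\hat F=(\hat\psi,\mu)$ with $\mu\in I$. Let $A_\ell$ be given by $\mat{-\mu}{\hat\psi}0\mu$ in this basis. Again $\hat F=A_\ell\hat\rho$ and $\operatorname{tr}A_\ell=0$.

The map $A\mapsto A\rho$ on trace-zero matrices is surjective outside $V(\rho)$. By Lemma \ref{lem:deep}(2), we have $F=A\rho$ for a trace-zero matrix $A$ of deep forms with expansions $A_\ell$. Put $\phi=\det A$. By Lemma \ref{lem:valla}, the set $V(\phi,\psi)$ contains $Z\cup C\cup\cL''$ and is contained in $V(F)$. It contains no ray of $\cL'$. Being defined by two equations, it has no isolated points. Therefore
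\[
V(\phi,\psi)=Z\cup C\cup\cL''.
\]

It remains to equalize the degrees. Let $\sigma=(t_0^i,t_1^i)$, where $ie=\deg\rho_1+\deg\rho_2$, so that $\deg\phi=2\deg\psi-2ie$. Along each $\ell\in\cL''$ choose an element of $\mathrm{SL}_2(B_\ell)$ taking $\hat\sigma$ to $(\hat\psi,1)$. By Lemma \ref{lem:deep}(2), we can write $\psi=\alpha\sigma_1+\beta\sigma_2$, where $\alpha,\beta$ are deep and their expansions form its first row. Put $F'=\phi\sigma+\psi\cdot(-\beta,\alpha)$. Lemma \ref{lem:add} gives $V(F')=V(\phi,\psi)$ and
\[
\hat F'\sim(\hat\psi-\mu^2,\ \mu^4)\quad\text{along }\cL''.
\]
This pair is primitive of length $4n$.
\end{proof}

\subsection{Equations of finite degree for the rays}

We use the following observation. Let $\rho_0$ be a pair over $B_\ell$ whose ideal contains $I^{N-1}$. If $\hat\rho\equiv\rho_0\pmod{I^N}$, then $\hat\rho=(1+X)\rho_0$ with $X\equiv0\pmod I$, and so $\hat\rho\sim\rho_0$.

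\begin{lemma}\label{lem:W}
For the pair $F$ of Proposition \ref{prop:main}, there is a pair $\rho$ as in Lemma \ref{lem:remove}, with $\cL'=\cW$ and $\cL''=\cR$.
\end{lemma}

\begin{proof}
Fix a large $N$. After multiplying $g_\ell$ and $\nu_\ell$ by units, we have $(g_\ell,f_\ell-g_\ell^2)=\gamma_\ell(\hat u,\hat v)$ with $\gamma_\ell\in\mathrm{SL}_2(B_\ell)$. Let $\sigma$ consist of the powers of $t_0,t_1$ of degrees $\deg x,\deg y$. Let $(\alpha_\ell,\beta_\ell)$ be the first row of an element of $\mathrm{SL}_2(B_\ell)$ taking $\hat\sigma$ to $(f_\ell-g_\ell^2,1)$.

Apply Lemma \ref{lem:frame} to $(u,v)$, with $e_0=e$ and $N'$ very large. We get forms $\phi,\psi,\varpi\in\cI^{N'}$ with $V(\phi,\psi)=Z\cup\cW$ and
\[
(\hat\phi,\hat\psi)\equiv\hat\varpi\cdot(g_\ell,f_\ell-g_\ell^2)\pmod{I^N}.
\]
Since $\sigma$ has no zeros outside $Z$, Lemma \ref{lem:interp} gives $\psi=\alpha\sigma_1+\beta\sigma_2$ with $(\hat\alpha,\hat\beta)\equiv\hat\varpi\cdot(\alpha_\ell,\beta_\ell)\pmod{I^N}$. Put $\rho=\phi^2\sigma+\psi\cdot(-\beta,\alpha)$. Lemma \ref{lem:add} applies, since $\deg\psi-\deg\phi=\deg v-\deg u$. It gives $V(\rho)=Z\cup\cW$ and, with the observation above, $\hat\rho\sim(f_\ell,g_\ell^4)$. The degrees of $\rho$ are $2\deg\phi+\deg x$ and $2\deg\phi+\deg y$.
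\end{proof}

\begin{lemma}\label{lem:R}
Suppose that $Z$ is cut out by two forms of coprime degrees. Let $\ell$ be a ray, let $f_\ell,g_\ell$ generate $I$, and let $i$ be a positive multiple of $e$. Then there is a pair $\rho$ over $K$, of equal degrees divisible by $e$, with $V(\rho)=Z\cup\ell$ and $\hat\rho\sim(f_\ell,g_\ell^{i^2})$.
\end{lemma}

\begin{proof}
Trivialize $\OO(1)$ along $\ell^\circ$ by a linear plane form $z_2$. After multiplying $g_\ell$ by a unit, the pair $(f_\ell-g_\ell^i,g_\ell)$ is obtained from two linear equations of $\ell$ by an element of $\mathrm{SL}_2(B_\ell)$. Lemma \ref{lem:frame}, with $e_0=1$, gives forms $\phi,\psi$ of equal degree with $V(\phi,\psi)=Z\cup\ell$ and $(\phi,\psi)\equiv\varpi\cdot(f_\ell-g_\ell^i,g_\ell)$ modulo a high power of $I$. Take
\[
\rho=\bigl(\psi^i+(\varpi z_2)^{i-1}\phi,\ \phi^i\bigr).
\]
Modulo the same power of $I$, this is $\varpi^i\cdot(f_\ell,(f_\ell-g_\ell^i)^i)$, which is equivalent to $(f_\ell,g_\ell^{i^2})$.
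\end{proof}

\begin{theorem}\label{thm:tech}
Assume {\rm(H1)--(H3)}. If $R$ is empty, or if $Z$ is cut out by two forms of coprime degrees, then $Z\cup C$ is an s.t.c.i.
\end{theorem}

\begin{proof}
Start with Proposition \ref{prop:main}, and remove $\cW$ by Lemmas \ref{lem:remove} and \ref{lem:W}. The resulting pair has equal degrees. Along each ray of $\cR$ it is primitive, and its length is the square of a multiple of $e$. By Lemmas \ref{lem:remove} and \ref{lem:R}, we can remove one ray of $\cR$ and keep these properties. After finitely many steps, two internal forms cut out $Z\cup C$. Almost all their terms are equations for $Z\cup C$ over $k$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For (a), we may assume that $C\not\subset Z$ and that $Z\cup C$ is not contained in a plane. We verify (H2), with $R$ empty.

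If $C$ lies in a plane, let $f$ be the equation of the plane, let $g$ cut out $C$ on it, and take $p\in Z$ outside it.

Otherwise write $C=V(f,g)$, with $f=0$ smooth at a general point of $C$. The tangent planes of this surface along $C$ have at most one common point. Indeed, if they contained a common line, projection from that line would have zero differential on $C$, and $C$ would be planar. By a theorem of B.~Segre \cite{CC}, a nonplanar irreducible curve is projected birationally from all but finitely many points outside it. So a general point $p$ of $Z$ satisfies (H2).

Now Theorem \ref{thm:tech} gives (a). For (b), order the components so that each meets an earlier one, and use induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Part (b) follows from (a) by induction. For (a), we may assume that $C\not\subset Z$.

First suppose that $Z$ contains a line $V(l_1,l_2)$. Write $Z=V(\phi,\psi)$ with both forms of degree $n\geq3$. Let $i$ be a large multiple of $n-2$. Apply Lemma \ref{lem:add} with $\rho=(l_1,l_2^{n-1})$, $\theta=\psi^i$ and $\omega=\phi^{2i-1}$. We obtain equations for $Z$ of degrees $(2i-1)n+1$ and $2in-1$. Their difference is $n-2$, which is prime to $2in-1$. So in both cases $Z$ has equations of coprime degrees.

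Let $p\in Z$ give a nodal projection, with image $g=0$. Let $\Delta\subset C$ be the preimage of the nodes. Every section of $\OO_C(n)(-\Delta)$ is the restriction of a plane form. For large even $n$ this bundle is the square of a very ample one. Hence there is a plane form $\phi$ of degree $n$ with divisor $\Delta+2D$ on $C$, where $D$ is reduced and disjoint from $\Delta$. Let $\psi$ be a plane form restricting to $X_3\phi$ on $C$.

Since $\deg D\leq n\deg C/2$ and $n$ is large, plane forms of degree at least $n-\deg g$ take arbitrary values on $\pi(D)$. Adding multiples of $g$, we may thus assume that the differential of $\phi$ is zero, and that of $\psi$ is nonzero, at each point of $\pi(D)$. Put $f=X_3\phi-\psi$. Then $V(f,g)=C\cup R$, where $R$ consists of the lines over $\pi(\Delta)\cup\pi(D)$. Conditions (H1) and (H2) are clear.

Along a line over $\pi(D)$, the differential of $f$ is that of $-\psi$, and $f$ vanishes to order two on the cone $g=0$. Over a node, take formal plane coordinates with $g=\xi\eta$, and let $\tau$ be the affine coordinate given by $X_3$. Then
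\[
f=c_1(\tau-\tau_1)\xi+c_2(\tau-\tau_2)\eta+\text{terms of higher order in }\xi,\eta,
\]
where $c_1c_2\neq0$, and $\tau_1\neq\tau_2$ are the coordinates of the two points of $C$ over the node. So (H3) holds in both cases, and Theorem \ref{thm:tech} applies.
\end{proof}

\end{document}
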